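\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\halmos}{\hfill$\square$\medskip}
\newcommand{\surv}{\overline{\psi}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A two-dimensional ruin formula by a sine series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two insurance companies pay fixed shares of the same Poisson stream of
exponential claims. Avram, Palmowski and Pistorius found the probability
that both survive forever by inverting a double Laplace transform. We give
a short, self-contained proof of their formula and correct a misprinted
sign in it. The survival function of the second company is written as a
mixture of eigenfunctions of the first, and the formula is read off term by
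term. The tools are the Markov property, conditioning on the first claim
and the orthogonality of sines.
\end{abstract}

\section{The ruin problem for two companies}\label{s:intro}

Let $S(t)=\sum_{n=1}^{N(t)}\sigma_n$, where $N$ is a Poisson process of
rate $\lambda>0$ and the claims $\sigma_n$ are exponential with parameter
$\mu$, independent of each other and of $N$. Two companies each cover a
fixed share of every claim. After each reserve is divided by the
corresponding share, the reserves are
\[
X_j(t)=x_j+p_jt-S(t),\qquad x_j\ge0,\quad j=1,2 .
\]
Following Avram, Palmowski and Pistorius \cite{APP}, we take
$p_1>p_2>\rho:=\lambda/\mu$. With $\tau_j=\inf\{t\ge0:X_j(t)<0\}$, the
individual and joint survival probabilities are
\[
\surv_j(x_j)=P(\tau_j=\infty),\qquad
\surv(x_1,x_2)=P(\tau_1=\tau_2=\infty).
\]
Our aim is the explicit expression for $\surv$ which is the main result of
\cite{APP} (Theorem 2 there, Theorem \ref{thm} below). It involves the
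constants
\[
C_j=\frac{\rho}{p_j},\quad \gamma_j=\mu(1-C_j)\quad(j=1,2),\qquad
C_3=\frac{p_2}{p_1},\quad \gamma_3=\mu(C_2-C_3).
\]

{\bf The crossing time.} If $x_2\le x_1$, then $X_2\le X_1$ at all times
and $\surv(x_1,x_2)=\surv_2(x_2)$. So let $x_2\ge x_1$ and put
$T=(x_2-x_1)/(p_1-p_2)$. For continuous $h:[0,\infty)\to\mathbb C$ write
\[
K^j_th(x)=E\big[h(X_j(t));\ \tau_j>t\ \big|\ X_j(0)=x\big].
\]
This is finite, because $0\le X_j(t)\le x+p_jt$ on $\{\tau_j>t\}$. The
difference $X_2(t)-X_1(t)$ equals $(p_1-p_2)(T-t)$. Hence both companies
survive exactly when $X_1\ge0$ on $[0,T]$ and $X_2\ge0$ on $[T,\infty)$.
Since $X_2(T)=X_1(T)$, the Markov property at $T$ gives, as in
\cite[Prop.~1]{APP},
\begin{equation}\label{markov}
\surv(x_1,x_2)=K^1_T\surv_2(x_1).
\end{equation}

{\bf Known evaluations.} The difficulty is to compute the right-hand side
of (\ref{markov}). In \cite{APP} its double Laplace transform is obtained
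from Suprun's resolvent formula and is inverted along a contour around a
branch cut. A shorter route is an exponential change of measure; see Avram,
Palmowski and Pistorius \cite[Cor.~1]{APP2}, Burnecki, Teuerle and
Wilkowska \cite{BTW}, and \cite{BPTW} for phase-type claims. It reduces
(\ref{markov}) to two finite-time ruin probabilities, one of them for a
process whose drift can have either sign. To make these explicit one still
needs the finite-time ruin formula (Asmussen and Albrecher
\cite[Prop.~V.1.3]{AA}), whose usual derivation passes through the
transient law of the M/M/1 queue and Bessel functions. For L\'evy claim
processes with densities, Michna \cite{Michna} expresses (\ref{markov}) by
iterated integrals of those densities.

Here we expand $\surv_2$ in eigenfunctions of $K^1_T$. This needs no
transform, contour integral or change of measure, and no formula of ruin or
queueing theory is assumed. Eigenfunction expansions are classical for
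birth and death processes (Ledermann and Reuter \cite{LR}), and Kwa\'snicki
\cite{Kw} develops them for L\'evy processes with completely monotone jumps
on a half-line. We borrow the point of view but need none of the theory,
since only two exponential functions have to be expanded.

The eigenfunctions are found in Section \ref{s:eigen}, and the formula is
proved in Section \ref{s:spec}. The Appendix contains two routine
verifications.

\section{Eigenfunctions for exponential claim sizes}\label{s:eigen}

The generator of $X_j$ killed at ruin is
\[
\mathcal A_jh(x)=p_jh'(x)-\lambda h(x)
+\lambda\int_0^xh(y)\,\mu e^{-\mu(x-y)}\,dy,\qquad x\ge0 .
\]
We use it only through the following case of Dynkin's formula, which is
checked in the Appendix by conditioning on the first claim.

\begin{Lem}\label{dynkin}
If $h\in C^1[0,\infty)$ and $\mathcal A_jh=kh$ for some $k\in\mathbb C$,
then $K^j_th=e^{kt}h$ for all $t\ge0$.
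\end{Lem}

For complex $z\ne0$ define
\[
g_z(x)=z\,e^{\mu(z-1)x},\qquad
k_j(z)=\mu p_j\Big(z+\frac{C_j}{z}\Big)-\mu p_j-\lambda .
\]

\begin{Pro}\label{eigen}
If $zz'=C_j$, then $K^j_t(g_z-g_{z'})=e^{k_j(z)t}(g_z-g_{z'})$.
\end{Pro}

\noindent{\it Proof.} We have
$\int_0^xg_z(y)\mu e^{-\mu(x-y)}dy=g_z(x)/z-e^{-\mu x}$ and
$\lambda=\mu p_jC_j$. Therefore
\[
\mathcal A_jg_z(x)=k_j(z)g_z(x)-\lambda e^{-\mu x}.
\]
The last term does not depend on $z$, and $k_j(z')=k_j(z)$. So Lemma
\ref{dynkin} applies to $g_z-g_{z'}$. \halmos

Combining exponentials so that the term $e^{-\mu x}$ cancels is a familiar
device (see e.g.\ Kou and Wang \cite{KW}). The resulting functions are
multiples of the scale functions of $X_j$, for which see Bertoin
\cite{Bertoin}. The choice $z=1$ recovers the classical survival
probability.

\begin{Cor}\label{onedim}
For $j=1,2$ we have
$\surv_j(x)=g_1(x)-g_{C_j}(x)=1-C_je^{-\gamma_jx}$.
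\end{Cor}

\noindent{\it Proof.} The function $h=g_1-g_{C_j}$ is bounded and tends to
$1$ at infinity, and $K^j_th=h$ because $k_j(1)=0$. By the strong law of
large numbers $X_j(t)\to\infty$ a.s. Hence $K^j_th(x)\to\surv_j(x)$ as
$t\to\infty$. \halmos

\section{The spectral formula}\label{s:spec}

We now evaluate (\ref{markov}). In the notation of \cite{APP}, let
\[
q_\pm=-\frac{(\sqrt\lambda\pm\sqrt{p_1\mu})^2}{p_1-p_2},
\]
so that $q_+<q_-<0$, and for $q\in[q_+,q_-]$ let
\begin{gather*}
a(q)=-\frac{p_1\mu-\lambda+(p_1+p_2)q}{2p_1},\qquad f(q)=\mu+q+a(q),\\
b(q)=\sqrt{\frac{p_2q\mu+p_2q^2-\lambda q}{p_1}-a(q)^2}\,.
\end{gather*}

\begin{Thm}\label{thm}
For $x_2\ge x_1\ge0$,
\[
\surv(x_1,x_2)=1-C_1e^{-\gamma_1x_1}-\omega(x_1,x_2)+
\begin{cases}
0,&\rho<p_2^2/p_1,\\[2pt]
\frac{p_2}{p_1}e^{-\gamma_3x_1-\gamma_2x_2}-C_2e^{-\gamma_2x_2},
&\rho\ge p_2^2/p_1,
\end{cases}
\]
where
\[
\omega(x_1,x_2)=\frac{p_2-\rho}{\pi}\int_{q_+}^{q_-}e^{x_1a(q)+x_2q}\,
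\frac{f(q)\sin(b(q)x_1)+b(q)\cos(b(q)x_1)}{q(qp_2+\mu p_2-\lambda)}\,dq .
\]
\end{Thm}

The arXiv version of \cite{APP} prints $+\omega$ in place of $-\omega$. We
explain after the proof why this must be a misprint.

Put $Q(z)=k_1(z)/(p_1-p_2)$. At time $T$, Proposition \ref{eigen} reads
\begin{equation}\label{atT}
K^1_T(g_z-g_{z'})=e^{Q(z)(x_2-x_1)}(g_z-g_{z'})
\qquad\text{whenever } zz'=C_1 .
\end{equation}
The exponential terms of the theorem will come from the pairs $(1,C_1)$ and
$(C_3,C_2)$. For these, $k_1(C_1)=k_2(C_2)=0$ and
$k_1(z)-k_2(z)=\mu(p_1-p_2)(z-1)$ give
\begin{equation}\label{values}
Q(1)=Q(C_1)=0,\qquad Q(C_3)=Q(C_2)=-\gamma_2 .
\end{equation}
The integral will come from the pairs $(z,\bar z)$ on the circle of radius
$r=\sqrt{C_1}<1$. As $\theta$ goes from $0$ to $\pi$,
\begin{equation}\label{circle}
Q(re^{i\theta})=\frac{2\mu p_1r\cos\theta-\mu p_1-\lambda}{p_1-p_2}
\end{equation}
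decreases from $q_-$ to $q_+$. Let $z(q)$ be the point of this half-circle
at which $Q=q$. The functions $f$ and $b$ are, up to a factor, its
coordinates (see the Appendix):
\begin{equation}\label{coord}
\mu z(q)=f(q)+ib(q).
\end{equation}
Set $\varphi_q=\im g_{z(q)}=(g_{z(q)}-g_{\overline{z(q)}})/(2i)$. By
(\ref{atT}), (\ref{coord}) and $f(q)-\mu-q=a(q)$,
\begin{equation}\label{Kphi}
K^1_T\varphi_q(x_1)=\frac1\mu\,e^{x_1a(q)+x_2q}
\big[f(q)\sin(b(q)x_1)+b(q)\cos(b(q)x_1)\big].
\end{equation}
It remains to expand real exponentials in the functions $\varphi_q$.

\begin{Lem}\label{expand}
For $0<c\le r$ and $x\ge0$,
\begin{equation}\label{exp}
g_c(x)=\frac1\pi\int_{q_+}^{q_-}\frac{\varphi_q(x)}{Q(c)-q}\,dq .
\end{equation}
The integrand has an integrable majorant which does not depend on $x$.
\end{Lem}

\noindent{\it Proof.} Write $c=\beta r$ and substitute
$q=Q(re^{i\theta})$. Since
\[
Q(c)-q=\frac{\mu p_1r}{p_1-p_2}\,(\beta+\beta^{-1}-2\cos\theta),
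\]
the right-hand side of (\ref{exp}) becomes
\begin{equation}\label{theta}
\frac2\pi\int_0^\pi R_\beta(\theta)\,\im g_{re^{i\theta}}(x)\,d\theta,
\qquad R_\beta(\theta)=\frac{\beta\sin\theta}{1-2\beta\cos\theta+\beta^2}.
\end{equation}
Now $g_z(x)=\sum_{n\ge1}w_nz^n$, where the weights
$w_n=e^{-\mu x}(\mu x)^{n-1}/(n-1)!$ are nonnegative and sum to one. For
$\beta<1$ both factors in (\ref{theta}) are thus uniformly convergent sine
series:
\[
R_\beta(\theta)=\im\frac1{1-\beta e^{i\theta}}
=\sum_{n\ge1}\beta^n\sin n\theta,\qquad
\im g_{re^{i\theta}}(x)=\sum_{n\ge1}w_nr^n\sin n\theta .
\]
By orthogonality, (\ref{theta}) equals $\sum_nw_nr^n\beta^n=g_c(x)$.

For $0<\theta<\pi$ we have $|\sin n\theta|\le n\sin\theta$ and
$1-2\beta\cos\theta+\beta^2\ge\sin^2\theta$. So the integrand in
(\ref{theta}) is bounded in modulus by $\max_nnr^n<\infty$, for all
$x\ge0$ and $0<\beta\le1$. This is the required majorant, and it gives the
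case $\beta=1$ by dominated convergence. \halmos

\noindent{\it Proof of Theorem \ref{thm}.} Let $m=\min(C_2,C_3)$. As
$C_2C_3=C_1=r^2$, Lemma \ref{expand} applies to both $c=m$ and $c=C_1$.
With Corollary \ref{onedim} and (\ref{values}) it yields
\begin{align*}
\surv_2&=(g_1-g_{C_1})-(g_m-g_{C_1})+(g_m-g_{C_2})\\
&=(g_1-g_{C_1})
-\frac{\gamma_2}{\pi}\int_{q_+}^{q_-}\frac{\varphi_q}{q(q+\gamma_2)}\,dq
+(g_m-g_{C_2}).
\end{align*}
According to (\ref{markov}), we apply $K^1_T$ to the three terms and
evaluate at $x_1$.

The first term gives $1-C_1e^{-\gamma_1x_1}$, by (\ref{atT}) and
(\ref{values}).

In the second, the majorant in Lemma \ref{expand} and Fubini's theorem let
us apply (\ref{Kphi}) under the integral sign. The result is
$-\omega(x_1,x_2)$, because $\gamma_2/\mu=(p_2-\rho)/p_2$ and
$p_2(q+\gamma_2)=qp_2+\mu p_2-\lambda$.

The third term vanishes if $\rho<p_2^2/p_1$, for then $m=C_2$. Otherwise
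$m=C_3$, and by (\ref{atT}) and (\ref{values}) it gives
\[
e^{-\gamma_2(x_2-x_1)}\big(g_{C_3}(x_1)-g_{C_2}(x_1)\big)
=\frac{p_2}{p_1}e^{-\gamma_3x_1-\gamma_2x_2}-C_2e^{-\gamma_2x_2}.
\]
The sum of the three contributions is the stated formula. \halmos

{\bf The sign of $\omega$.} We have $q<q_-\le-\gamma_2<0$ and $b(q)>0$ on
$(q_+,q_-)$, so $\omega(0,x_2)>0$. With $+\omega$, the formula would give
$\surv(0,x_2)>1-C_1=\surv_1(0)$ when $\rho<p_2^2/p_1$. Joint survival would
then be more likely than survival of the first company, which is
impossible. The statement printed in \cite{APP} agrees with Theorem
\ref{thm} once its integral is taken from $q_-$ to $q_+$.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{dynkin}}

Write $p=p_j$. Conditioning on the time $s$ of the first claim and the
reserve $y$ just after it shows that $v(x,t)=K^j_th(x)$ satisfies
\[
v(x,t)=e^{-\lambda t}h(x+pt)+\int_0^t\lambda e^{-\lambda s}
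\int_0^{x+ps}v(y,t-s)\,\mu e^{-\mu(x+ps-y)}\,dy\,ds .
\]
The function $e^{kt}h(x)$ satisfies the same equation: integrate the
derivative of $s\mapsto e^{-\lambda s+k(t-s)}h(x+ps)$ over $[0,t]$ and use
$\mathcal A_jh=kh$. Both functions are bounded on the triangle
$\{x,t\ge0:\ x+pt\le L\}$, which contains $(y,t-s)$ whenever it contains
$(x,t)$. The supremum $M$ of their absolute difference on the triangle
therefore obeys $M\le(1-e^{-\lambda L/p})M$. Hence $M=0$ for every $L>0$.
\halmos

\subsection{Proof of (\ref{coord})}

By (\ref{circle}),
\[
\mu\re z(q)=\frac{p_1\mu+\lambda+(p_1-p_2)q}{2p_1}=f(q).
\]
Moreover $\mu^2r^2=\lambda\mu/p_1$ and
\[
f(q)^2-a(q)^2=(\mu+q)(\mu+q+2a(q))=\frac{(\mu+q)(\lambda-p_2q)}{p_1}.
\]
Consequently
\[
(\mu\im z(q))^2=\mu^2r^2-f(q)^2
=\frac{p_2q\mu+p_2q^2-\lambda q}{p_1}-a(q)^2 .
\]
Since $\im z(q)\ge0$, we get $\mu\im z(q)=b(q)$. \halmos

\begin{thebibliography}{99}

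\bibitem{AA} Asmussen, S. and Albrecher, H. (2010). {\it Ruin
Probabilities}, 2nd ed. World Scientific, Singapore.

\bibitem{APP} Avram, F., Palmowski, Z. and Pistorius, M. (2008). A
two-dimensional ruin problem on the positive quadrant. {\it Insurance Math.
Econom.} {\bf 42}, 227--234. Statements are quoted from arXiv:0711.2465.

\bibitem{APP2} Avram, F., Palmowski, Z. and Pistorius, M. (2008). Exit
problem of a two-dimensional risk process from the quadrant: exact and
asymptotic results. {\it Ann. Appl. Probab.} {\bf 18}, 2421--2449.

\bibitem{Bertoin} Bertoin, J. (1997). Exponential decay and ergodicity of
completely asymmetric L\'evy processes in a finite interval. {\it Ann.
Appl. Probab.} {\bf 7}, 156--169.

\bibitem{BPTW} Burnecki, K., Palmowski, Z., Teuerle, M. and Wilkowska, A.
(2023). Ruin probability for the quota share model with phase-type
distributed claims. arXiv:2303.07705.

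\bibitem{BTW} Burnecki, K., Teuerle, M. and Wilkowska, A. (2021). Ruin
probability for the insurer--reinsurer model for exponential claims: a
probabilistic approach. {\it Risks} {\bf 9}(5), 86.

\bibitem{KW} Kou, S. G. and Wang, H. (2003). First passage times of a jump
diffusion process. {\it Adv. Appl. Probab.} {\bf 35}, 504--531.

\bibitem{Kw} Kwa\'snicki, M. (2022). Suprema of L\'evy processes with
completely monotone jumps: spectral-theoretic approach. arXiv:2212.11390.

\bibitem{LR} Ledermann, W. and Reuter, G. E. H. (1954). Spectral theory for
the differential equations of simple birth and death processes. {\it
Philos. Trans. Roy. Soc. London Ser. A} {\bf 246}, 321--369.

\bibitem{Michna} Michna, Z. (2020). Ruin probabilities for two
collaborating insurance companies. {\it Probab. Math. Statist.} {\bf 40},
369--386.

\end{thebibliography}

\end{document}
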